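\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algB}{\mathcal{B}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ass}{{\rm a}}
\newcommand{\cay}{{\rm c}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{defi}{\bf Definition}[section]
\newtheorem{theo}[defi]{\bf Theorem}
\newtheorem{lemma}[defi]{\bf Lemma}
\newtheorem{coro}[defi]{\bf Corollary}
\newtheorem{pro}[defi]{\bf Proposition}
\newenvironment{dem}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\title{On Jacobson's coordinatization problem\\ for alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

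\begin{document}
\maketitle\vspace{-1.5cm}

\begin{abstract}
We describe the alternative algebras that contain a given unital associative algebra $S$ without nonzero commutative homomorphic images. The ring of scalars is arbitrary, and the identity of $S$ need not be an identity of the larger algebra. When it is, the larger algebra is a Cayley--Dickson type extension of an associative algebra by a hermitian module over a quaternion quotient. The condition on $S$ is necessary for this. Taking for $S$ a quaternion algebra, split or not, we obtain a complete solution of a problem of Jacobson, whose split case was settled by L\'opez Sol\'{\i}s and Shestakov.
\end{abstract}

{\parindent=4em \small \sl Keywords: Alternative algebras, coordinatization theorem, quaternion algebra, Cayley bimodule, hermitian form}

\section{Introduction.}

A coordinatization theorem recovers the shape of an algebra from one of its subalgebras. The model is due to Wedderburn: an associative algebra that shares its identity with a copy of $M_n(F)$ is a matrix algebra $M_n(\algB)$. For {\em alternative} algebras, defined by the identities
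$$x^2y=x(xy),\qquad (xy)y=xy^2,$$
the first result of this kind is that of Kaplansky \cite{K}, reproved by Jacobson \cite{J1}. It says that an alternative algebra sharing its identity with an octonion algebra $\OO$ is the tensor product of $\OO$ with its center. Jacobson \cite{J1} asked what happens when $\OO$ is replaced by a generalized quaternion algebra $\HH$.

L\'opez Sol\'{\i}s and Shestakov \cite[Theorem 5.1]{LS} answered this question for $\HH=M_2(F)$. The algebras that occur are $M_2(\algB)\oplus V^2$, where $\algB$ is associative and $V$ is a $\algB$-module with an alternating form subject to Pl\"ucker relations. They left open the case of a division algebra $\HH$. Grishkov and Shestakov \cite{GS} gave a second description in the split case and studied the free objects. Chapman \cite{Ch} combined the theorem of \cite{LS} with descent to determine alternative Clifford algebras. To our knowledge, no description has been published in the non-split case.

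\medskip

We solve Jacobson's problem as a special case of a theorem in which no quaternion subalgebra is assumed. Call a unital associative algebra $S$ {\em purely noncommutative} if it has no nonzero commutative homomorphic image. Examples are quaternion algebras over commutative rings, matrix algebras $M_n(R)$ with $n\geq2$, noncommutative simple unital algebras of any dimension, and algebras with an invertible commutator.

Let an alternative algebra $\algA$ contain such an $S$ with the same identity. The Main Theorem \ref{th_main} states that $\algA=P\oplus M$, where $P\supseteq S$ is associative and $M$ is a right module over a quotient $Q$ of $P$ that is a quaternion algebra over its center. The product on $M$ is $mn=h(n,m)$ for a $P$-valued hermitian form $h$, and the place of the Pl\"ucker relations is taken by the single identity
$$m\cdot h(m,n)=n\cdot h(m,m).$$
Conversely, all such data give alternative algebras, and $\algA$ determines the data. The theorem also covers the case where the identity of $S$ is not an identity of $\algA$. Then $P$ is an alternative algebra in which $S$ generates an ideal contained in the associative center.

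The answer to Jacobson's question, for every quaternion algebra, is Theorem \ref{th_jac}. Proposition \ref{pr_sharp} shows that the hypothesis on $S$ cannot be weakened. Corollary \ref{co_ass} determines exactly which subalgebras $S$ force $\algA$ to be associative.

\medskip

The general plan is that of \cite{LS}: first a $\Z_2$-grading, then the product of odd elements. There the grading comes from the complete reducibility of $\HH$-bimodules \cite{J2,Sh}, which fails for general $S$. We prove instead that every alternative $S$-bimodule is the direct sum of an associative bimodule and a Cayley bimodule over a quaternion quotient of $S$ (Theorem \ref{th_bim}). For irreducible bimodules over arbitrary alternative algebras see \cite{ST}. Over a field of characteristic not 2, there is a closely related splitting of Jordan homomorphisms defined on purely noncommutative algebras, due to Bre\v{s}ar and Zelmanov \cite{BZ} in the surjective case and to Nam \cite{Nam} in general. It applies to the operators of left multiplication in a bimodule. Our proof does not use these results and is valid in characteristic 2. The construction of $\algA$ from $h$ extends Petersson's Cayley--Dickson doubling \cite{Pe}, in which $P=Q$, the module is projective of rank one and the form is nondegenerate.

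\smallskip

Section 2 collects definitions and identities. The grading is constructed in Section 3, and the product of odd elements is found in Section 4. Section 5 contains the Main Theorem and its consequences, and Sections 6 and 7 contain examples and questions.

\smallskip

All algebras are taken over an arbitrary unital commutative associative ring $\Phi$.

\section{Definitions and known results}

We write $(x,y,z)=(xy)z-x(yz)$, $[x,y]=xy-yx$ and $x\circ y=xy+yx$. Applied to sets, these symbols denote linear spans. The {\em associative center} of an alternative algebra $\algA$ is the subalgebra $N(\algA)=\{n\mid (n,\algA,\algA)=0\}$.

We use the following classical facts, which hold in all alternative algebras without restriction on the scalars (see \cite{BK,Kl} and \cite[Chapters 2 and 7]{ZSSS}). The associator and the Kleinfeld function
$$f(w,x,y,z)=(wx,y,z)-x(w,y,z)-(x,y,z)w$$
are alternating, and
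\begin{gather}
(wx,y,z)-(w,xy,z)+(w,x,yz)=w(x,y,z)+(w,x,y)z,\label{teich}\\
f(w,x,y,z)=([w,x],y,z)+([y,z],w,x),\label{fcomm}\\
(x,y,xz)=(x,y,z)x,\qquad (x,y,zx)=x(x,y,z),\label{bump}\\
(x^2,y,z)=x\circ(x,y,z),\label{square}\\
(x,y,(x,y,z))=[x,y](x,y,z)=-(x,y,z)[x,y],\label{TT}\\
(xyx)z=x(y(xz)),\label{mouf}\\
n(x,y,z)=(nx,y,z)=(xn,y,z)=(x,y,z)n\quad\text{for } n\in N(\algA).\label{nuc}
\end{gather}
We also need Kleinfeld's theorem \cite{Kl}:
\begin{equation}\label{fourth}
[x,y]^4\in N(\algA)\quad\text{for all } x,y\in\algA.
\end{equation}

A {\em quaternion algebra} over a commutative ring $Z$ is a unital associative $Z$-algebra $Q$ with the following properties. It is finitely generated projective of rank 4. It has a $Z$-linear involution $a\mapsto a^*$ such that $t(a)=a+a^*$ and $aa^*$ lie in $Z$. The bilinear form $t(ab)$ is nonsingular, that is, it identifies $Q$ with its dual. Such an algebra is Azumaya with center $Z$, and the involution is unique \cite{Kn}. Over a field these are the generalized quaternion algebras. We allow $Z=Q=0$.

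\subsection{Alternative bimodules}

By a {\em bimodule} $W$ over an alternative algebra $R$ we always mean an alternative one: the split null extension $R\oplus W$, in which $W^2=0$, is alternative. Put $L_aw=aw$, $R_aw=wa$, $V_a=L_a+R_a$ and $T(a,b)w=(a,b,w)$. Since the associator is alternating,
\begin{equation}\label{T}
T(a,b)=L_{ab}-L_aL_b=[L_a,R_b]=R_bR_a-R_{ab}.
\end{equation}
Using also $T(b,a)=-T(a,b)$, we get
\begin{equation}\label{V}
\begin{split}
[L_a,V_b]&=L_aL_b-L_{ba}=L_{[a,b]}-T(a,b),\\
[R_a,V_b]&=R_aR_b-R_{ab}=-R_{[a,b]}-T(a,b).
\end{split}
\end{equation}
The annihilator $\Ann_R W=\{a\mid aW=Wa=0\}$ is an ideal, by \eqref{T}. If it is zero, $W$ is {\em faithful}.

The bimodule is {\em associative} if all $T(a,b)$ vanish. We call it {\em reversing} if
$$a(bw)=(ba)w,\qquad (wa)b=w(ba)\qquad (a,b\in R,\ w\in W).$$
By \eqref{V}, this is equivalent to
\begin{equation}\label{rev}
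T(a,b)=L_{[a,b]}=-R_{[a,b]},
\end{equation}
and also to the condition that every $V_b$ commutes with all $L_a$ and $R_a$. A bimodule over a quaternion algebra is a {\em Cayley bimodule} if $wa=a^*w$ for all $a$ and $w$.

For a bimodule $W$ over an associative algebra $S$, put
$$W_\ass=\{w\in W\mid (S,S,w)=0\},\qquad W_\cay=(S,S,W).$$
Both are subbimodules. For $W_\cay$ this follows from \eqref{teich}. If $w\in W_\ass$ and $a,b,c\in S$, then $f(a,b,c,w)=0$, so $(wa,b,c)=f(w,a,b,c)=0$ and $(aw,b,c)=f(a,w,b,c)=0$.

\subsection{Purely noncommutative algebras}

A unital associative algebra $S$ is purely noncommutative exactly when its commutators generate $S$ as an ideal. The property passes to homomorphic images, and to associative algebras containing $S$ with the same identity.

\begin{lemma}\label{l_pnc}
Let $S$ be purely noncommutative, with identity $e$.
\begin{itemize}
\item[\rm(i)] An ideal of $S$ that contains a power of each commutator equals $S$.
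\item[\rm(ii)] Let $W$ be an associative or reversing $S$-bimodule and $w\in W$. Then $ew\in[S,S]W$. If $[S,S]w=0$ then $ew=0$, and if $w[S,S]=0$ then $we=0$.
\item[\rm(iii)] If a bimodule $W$ is the direct sum of an associative bimodule and a unital reversing bimodule, then these are $W_\ass$ and $W_\cay$, respectively.
\end{itemize}
\end{lemma}
\begin{dem}
(i) Otherwise $S$ has a simple unital quotient in which all commutators are nilpotent. It is not a division ring, for then it would be commutative. By the density theorem, one of its subrings maps onto $M_2(D)$ for a division ring $D$. This is impossible, since $[e_{12},e_{21}]$ is invertible.

(ii) From $s[a,b]=[a,b]s+[s,[a,b]]$ we get $S=S[S,S]=[S,S]S$. Thus $e=\sum s_iv_i=\sum v'_js'_j$ with commutators $v_i,v'_j$. Apply these two expressions to $w$.

(iii) This follows from (ii) and \eqref{rev}.
\end{dem}

\section{$\Z_2$-grading $\algA=\algA_\ass\oplus\algA_\cay$.}

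We first show that reversing bimodules are Cayley bimodules. Then we derive the grading from a decomposition of $\algA$ as a bimodule. Finally we use these results to prove that the decomposition always exists.

\subsection{Reversing bimodules}

\begin{pro}\label{pr_quat}
Let $Q$ be purely noncommutative, with center $Z$, and let $M$ be a faithful unital reversing $Q$-bimodule. Then $Q$ is a quaternion algebra over $Z$, and $M$ is a Cayley bimodule.
\end{pro}
\begin{dem}
The map $L:Q\to\End M$ is an antihomomorphism. A commutator in the ideal $\ker L$ is zero, by \eqref{rev} and faithfulness. So for $s\in\ker L$ we have $s[a,b]=[sa,b]-[s,b]a=0$, and $s=0$ by Lemma \ref{l_pnc}(ii). Thus $L$ is injective.

By \eqref{square} and \eqref{rev},
\begin{equation}\label{trace}
V_aL_{[a,b]}=L_{[a^2,b]}.
\end{equation}
Linearize this identity in $a$ and multiply by $L_{[c,b]}$. Since $V_c$ commutes with $L(Q)$, we get
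$$V_aL_{[c,b]}^2=L_{[a\circ c,b]}L_{[c,b]}-L_{[a,b]}L_{[c^2,b]}\in L(Q).$$
So the ideal $\{s\mid V_aL_s\in L(Q)\}$ contains all squares of commutators, and hence contains 1. Therefore $V_a=L_{t(a)}$ for a unique $t(a)\in Q$, and $t(a)\in Z$. Put $a^*=t(a)-a$, so that $R_a=L_{a^*}$.

From $R_{ab}=R_aR_b$ we get $(ab)^*=b^*a^*$, and from \eqref{rev} we get $[a,b]^*=-[a,b]$. If $z\in Z$, then $z^*\in Z$ and $z[a,b]=[za,b]$ is a commutator. Hence $(z-z^*)[Q,Q]=0$ and $z^*=z$. It follows that $*$ is a $Z$-linear involution. By \eqref{trace}, $t(a)[a,b]=[a^2,b]$, so $aa^*=t(a)a-a^2$ lies in $Z$.

It remains to check the rank and the nonsingularity. For a commutator $v$ we have $v^2=-vv^*\in Z$. By Lemma \ref{l_pnc}(i), $1=\sum v_i^2q_i$ with commutators $v_i$ and $q_i\in Q$. Multiplying this equality by its conjugate shows that the $v_i^2$ generate the unit ideal of $Z$. The assertion is local on ${\rm Spec}\,Z$, so we may assume that some $v=[a,b]$ is invertible.

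The elements $v$, $va=[a,ba]$ and $vb=[ab,b]$ have trace zero. Hence $va=a^*v$ and $vb=b^*v$, and
$$t(vab)=vab-b^*a^*v=v^2,\qquad t(vba)=-v^2.$$
The $Z$-span $Q'$ of $1,a,b,ab$ is a subalgebra, because every element of $Q$ is quadratic over $Z$. Consider the matrix $(t(xy))$, with rows $x=v,va,vb,vab$ and columns $y=ab,b,a,1$. It is lower triangular, with diagonal $v^2,v^2,-v^2,v^2$. As all these $x$ lie in $Q'$, the Gram matrix of $1,a,b,ab$ is invertible. Thus $Q'$ is free of rank 4 and nonsingular, and $Q=Q'\oplus Q'^{\perp}$. If $x\in Q'^{\perp}$ and $q\in Q'$, then $t(x)=t(xq)=0$, so $xq=q^*x$. Then $b^*a^*x=x(ab)=(xa)b=a^*b^*x$, which gives $vx=0$ and $x=0$.
\end{dem}

\subsection{Consequences of a decomposition}

In this subsection $S$ is a purely noncommutative subalgebra, with identity $e$, of an alternative algebra $\algA$. We {\em assume} that
\begin{equation}\label{dec}
\algA=P\oplus M,
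\end{equation}
where $P$ is an associative $S$-bimodule and $M$ is a unital reversing $S$-bimodule. By Lemma \ref{l_pnc}(iii), $P=\algA_\ass\supseteq S$ and $M=\algA_\cay$. These assumptions are preserved on passing to the opposite algebra.

\begin{lemma}\label{l_even}
$P$ is a subalgebra, and the ideal of $P$ generated by $S$ lies in $N(P)$. In particular, $P$ is associative if $e$ is an identity of $\algA$.
\end{lemma}
\begin{dem}
Fix $x,y\in P$ and put $\delta(a)=(a,x,y)$ for $a\in S$. For $a,b\in S$ we have
$$(a,b,xy)=f(x,y,a,b)=-f(y,x,a,b)=-(a,b,yx).$$
Hence the equality $f(a,b,x,y)=f(x,y,a,b)$ and identity \eqref{fcomm} give
\begin{equation}\label{delta}
\delta(ab)=b\delta(a)+\delta(b)a+(a,b,xy),\qquad \delta([a,b])=-(a,b,xy).
\end{equation}
Let $m$ and $\delta_1(a)$ be the components of $xy$ and $\delta(a)$ in $M$. Since $M$ is reversing,
$$[ab,m]=b[a,m]+[b,m]a-(a,b,m).$$
So $d(a)=\delta_1(a)+[a,m]$ satisfies $d(ab)=b\,d(a)+d(b)a$. Expand $d((ab)c)=d(a(bc))$ by this rule:
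$$c(b\,d(a))+c(d(b)a)+d(c)(ab)=(bc)d(a)+(c\,d(b))a+(d(c)b)a.$$
The outer terms cancel, leaving $(c,d(b),a)=0$. Thus $d(b)\in P\cap M=0$, that is, $\delta_1(b)=-[b,m]$. For $v=[a,b]$, the second equality in \eqref{delta} now reads $-vm+mv=-vm$. Hence $m[S,S]=0$ and $m=0$. This proves that $xy\in P$ and $\delta(S)\subseteq P$.

Now \eqref{delta} says that $\delta$ vanishes on commutators and that
$$\delta(ab)=\delta(ba)=a\delta(b)+\delta(a)b.$$
Let $v=[a,b]$. For $c\in S$ we have $v\delta(c)=\delta(vc)=\delta(cv)=\delta(c)v$. Since $va$ is a commutator, $v\delta(a)=\delta(a)v=0$. Linearization in $a$ gives $v\delta(c)=-[c,b]\delta(a)$. Multiplying by $v$ on the right, we obtain $v^2\delta(c)=\delta(c)v^2=0$. Therefore
$$v^2s\,\delta(c)=v^2\bigl(\delta(sc)-\delta(s)c\bigr)=0\qquad(s\in S).$$
By Lemma \ref{l_pnc}(i), $e\,\delta(S)=0$, and symmetrically $\delta(S)e=0$. So $\delta(c)=\delta(ec)=e\delta(c)+\delta(e)c=0$, since $\delta(e)c=(\delta(e)e)c$. Thus $S\subseteq N(P)$.

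By \eqref{nuc}, $U=(P,P,P)$ is an associative $S$-bimodule on which $L_a=R_a$ for all $a\in S$. Hence $[S,S]U=0$ and $SU=0$. By \eqref{nuc} again, $SP+PS\subseteq N(P)$. The ideal generated by $S$ is then $(PS)(SP)\subseteq N(P)$.
\end{dem}

Identities \eqref{move} below, and their use in Lemma \ref{l_grad}, come from \cite[Lemmas 3.1, 3.2]{LS}. There the traces are scalars. Here we must first show that they associate with $M$.

\begin{lemma}\label{l_move}
Let $R$ be a subalgebra with $S\subseteq R\subseteq P$, and suppose that $M$ is a reversing $R$-bimodule under the multiplication of $\algA$. Then $Q=R/\Ann_RM$ is a quaternion algebra over its center, its identity is the image of $e$, and $M$ is a Cayley $Q$-bimodule. Moreover:
\begin{itemize}
\item[\rm(i)] if the image of $r\in R$ is central in $Q$, then $(r,\algA,M)=0$;
\item[\rm(ii)] if the images of $p,p'\in R$ are conjugate in $Q$, then
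\begin{equation}\label{move}
(xm)p=(xp')m,\qquad p(mx)=m(p'x)\qquad(x\in\algA,\ m\in M).
\end{equation}
\end{itemize}
\end{lemma}
\begin{dem}
The map $p\mapsto(L_p,R_p)$ embeds $Q$ in $(\End M)^{\rm op}\times\End M$. So $Q$ is associative, and the image of $e$ is its identity. It is purely noncommutative because it contains the image of $S$. Hence Proposition \ref{pr_quat} applies.

(i) We have $(r,S,P)=0$ by Lemma \ref{l_even}, and $(r,S,M)=[r,S]M=0$. So $(r,S,\algA)=0$, and $f(x,y,r,a)=0$ for all $x,y\in\algA$ and $a\in S$. Put $u(x,y)=(x,r,y)$. The equalities $f(x,a,r,y)=f(a,x,r,y)=0$ and the skew-symmetry of $u$ give
$$u(xa,y)=a\,u(x,y)=u(x,ya),\qquad u(ax,y)=u(x,y)a.$$
Write $u=u(x,y)$. Computing $u(ax,yb)$ in two ways, we get $(bu)a=b(ua)$, so $u\in P$. Computing $u(xa,yb)$ in two ways, we get $[a,b]u=0$. Hence $eu=0$. For $m\in M$ it follows that $u(x,m)=u(x,me)=e\,u(x,m)=0$.

(ii) We have $mp=p'm$ and $pm=mp'$. Therefore
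\begin{align*}
(xm)p-(xp')m&=(x,m,p)-(x,p',m)=(x,m,p+p'),\\
p(mx)-m(p'x)&=-(p,m,x)+(m,p',x)=-(p+p',m,x).
\end{align*}
Both vanish by (i).
\end{dem}

\begin{lemma}\label{l_grad}
$PM+MP\subseteq M$ and $MM\subseteq P$.
\end{lemma}
\begin{dem}
Apply Lemma \ref{l_move} with $R=S$. For $a,b\in S$ choose $a',b'\in S$ whose images are conjugate to those of $a,b$. If $x\in P$ and $m\in M$, then by \eqref{move}
$$((xm)a)b=((xa')b')m=(x(a'b'))m=(xm)(ba).$$
So the component $y$ of $xm$ in $P$ satisfies $y[S,S]=0$, and $ye=0$. But $(xm)e=x(me)=xm$ by Lemma \ref{l_move}(i), so $y=ye=0$. Thus $PM\subseteq M$, and symmetrically $MP\subseteq M$. For $m,n\in M$ we have
$$((nm)a)b=((na')b')m=(n(b'a'))m=(nm)(ab),$$
so $nm\in P$.
\end{dem}

\begin{lemma}\label{l_revP}
$M$ is a reversing $P$-bimodule.
\end{lemma}
\begin{dem}
All operators are taken on $M$. Let $p,q\in P$ and $a,b\in S$, and choose $a'$ as above. By \eqref{move}, $a(pm)=(pm)a'=(pa)m$, so $L_aL_p=L_{pa}$. Since $L_a\circ L_p=L_{a\circ p}$, also $L_pL_a=L_{ap}$.

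The bilinear map $D(p,q)=L_{pq}-L_qL_p$ is alternating. As $a\in N(P)$,
$$D(ap,q)=L_{pq}L_a-L_qL_pL_a=D(p,q)L_a.$$
By skew-symmetry, $D(p,bq)=D(p,q)L_b$. Computing $D(ap,bq)$ in two ways gives $D(p,q)L_{[a,b]}=0$. Since $M=[S,S]M$, we get $D=0$. The identity for right multiplications follows by symmetry.
\end{dem}

\subsection{Existence of the decomposition}

\begin{lemma}\label{l_two}
Let $C$ be a unital associative algebra generated by $1,a,b$, and suppose that $v=[a,b]$ is invertible in $C$. Then every unital $C$-bimodule $W$ is the direct sum of an associative bimodule and a reversing bimodule.
\end{lemma}
\begin{dem}
Put $T=T(a,b)$. By \eqref{T}, all $L_x,R_x$ $(x\in C)$ lie in the unital algebra $E$ generated by $L_a,L_b,R_a,R_b$. By \eqref{bump}, $TL_x=R_xT$ and $TR_x=L_xT$ for $x=a,b$. So $\ker T$ and $\im T$ are subbimodules. By \eqref{mouf}, $L_vL_{v^{-2}}L_v=1$, so $L_v$ is bijective on every subbimodule. By \eqref{TT}, $T=L_v=-R_v$ on $\im T$. Hence $T$ is bijective on $\im T$, and $W=\ker T\oplus\im T$.

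On $\ker T$ the operators $L_a,L_b$ commute with $R_a,R_b$. Induction on the length of a word $x$ in $a,b$, using \eqref{T}, shows that $L_x$ is a polynomial in $L_a,L_b$ and $R_x$ is a polynomial in $R_a,R_b$. Thus $T(x,y)=[L_x,R_y]=0$ on $\ker T$.

On $\im T$, formulas \eqref{V} show that $V_a$ and $V_b$ commute with the four generators of $E$, and hence with all of $E$. By \eqref{V} again,
$$L_xL_y=L_{yx},\qquad R_xR_y=R_{xy}\qquad\text{for all }x\in C$$
when $y=a$ or $y=b$. The elements $y$ with this property form a unital subalgebra. So $\im T$ is reversing.
\end{dem}

\begin{theo}\label{th_bim}
Let $S$ be purely noncommutative and let $W$ be any $S$-bimodule. Then $W=W_\ass\oplus W_\cay$, and $W_\cay$ is unital and reversing. Consequently $S/\Ann_SW_\cay$ is a quaternion algebra over its center, and $W_\cay$ is a Cayley bimodule over it.
\end{theo}
\begin{dem}
The Peirce components $W_{ij}$ with respect to the identity of $S$ are subbimodules. On $W_{10}$, $W_{01}$ and $W_{00}$ either all $L_a$ or all $R_a$ vanish, so these components are associative by \eqref{T}. We may therefore assume that $W$ is unital. Put $M=W_\cay$.

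\smallskip
{\em Step 1: $M$ is reversing.} Fix $c,d\in S$, and put $v=[c,d]$ and $\nu=v^4$. By \eqref{fourth}, $\nu\in N(S\oplus W)$. By \eqref{nuc}, $L_\nu=R_\nu$ on $M$, so this operator is an endomorphism of the bimodule $M$. It follows that $[\nu,S]\subseteq\Ann_SM$. Thus the image of $\nu$ is central in the split null extension $(S/\Ann_SM)\oplus M$.

Invert this central element. We obtain a split null extension $\algA'=S'\oplus M'$, which is an alternative algebra over a Laurent polynomial ring $\Phi'$ whose variable acts as $\nu$. Let $C$ be the unital $\Phi'$-subalgebra generated by the images of $c$ and $d$. The commutator $v$ is invertible in $C$, so $C$ is purely noncommutative. By Lemma \ref{l_two}, the pair $C\subseteq\algA'$ has a decomposition \eqref{dec}, say $\algA'=P'\oplus Y$. Here $S'\subseteq P'$ and $Y\subseteq M'$, because $S'$ is associative. Hence $M'=X\oplus Y$, where $X=P'\cap M'$. By Lemma \ref{l_even}, $P'$ is an associative algebra, so $X$ is an associative $S'$-bimodule. By Lemma \ref{l_revP}, $Y$ is a reversing $S'$-bimodule.

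We claim that the composite $\varphi:M\to M'\to X$, a homomorphism of $S$-bimodules, is zero. Take $a,b\in S$ and $w\in W$. Adjoin a scalar variable $\tau$, and put $x=c+\tau a$, $y=d+\tau b$ and $g=\varphi((x,y,w))\in X[\tau]$. By \eqref{TT},
$$[x,y]\,g=(x,y,g)=0.$$
The constant term $v$ of $[x,y]$ acts injectively on $X$, so $g=0$. The coefficient of $\tau^2$ in $g$ is $\varphi((a,b,w))$, and the claim follows.

Thus $M$ maps into the reversing bimodule $Y$. Let $u$ be one of the elements $a(bm)-(ba)m$ and $(ma)b-m(ba)$, where $m\in M$. Then $u$ vanishes in $M'$, so some power of $\nu$ annihilates $u$. The same power annihilates, on both sides, the subbimodule generated by $u$. As $c,d$ were arbitrary, the annihilator of this subbimodule contains a power of each commutator. By Lemma \ref{l_pnc}(i), $u=0$.

\smallskip
{\em Step 2: the direct sum.} By Step 1, \eqref{rev} and Lemma \ref{l_pnc}(ii), $W_\ass\cap M=0$. Define actions of $S$ on $\End_\Phi W$ by $a\cdot\xi=\xi R_a$ and $\xi\cdot a=\xi L_a$. By \eqref{T}, the associators for these actions are
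$$(a,b,\xi)=(\xi,a,b)=-(a,\xi,b)=-\xi\,T(a,b).$$
So $\End_\Phi W$ is a unital alternative bimodule, and $T(a,b)\in(\End_\Phi W)_\cay$. Step 1, applied to this bimodule, gives $T(a,b)(L_cL_d-L_{dc})=0$ for all $a,b,c,d\in S$. By \eqref{V}, this means that
$$[c,d]w-(c,d,w)\in W_\ass\qquad(w\in W).$$
Hence $[S,S]$ annihilates on the left the unital associative bimodule $W/(W_\ass+M)$. This bimodule is zero by Lemma \ref{l_pnc}(ii).

The last assertion of the theorem is Proposition \ref{pr_quat}.
\end{dem}

Theorem \ref{th_bim} shows that assumption \eqref{dec} always holds. Lemmas \ref{l_even}--\ref{l_revP} therefore give the following.

\begin{coro}\label{co_grad}
Let an alternative algebra $\algA$ contain a purely noncommutative subalgebra $S$. Then $\algA=\algA_\ass\oplus\algA_\cay$ is a $\Z_2$-grading, and $S$ generates in $\algA_\ass$ an ideal contained in $N(\algA_\ass)$. The quotient of $\algA_\ass$ by the annihilator of $\algA_\cay$ is a quaternion algebra over its center, and $\algA_\cay$ is a Cayley bimodule over this quotient.
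\end{coro}

\section{Multiplication in $\algA_\cay$.}

Keep the notation of Corollary \ref{co_grad}. Put $P=\algA_\ass$, $M=\algA_\cay$ and $Q=P/\Ann_PM$. Let $Z$ be the center of $Q$, and let $\bar p$ denote the image in $Q$ of $p\in P$. Since $M$ is reversing, the rule $m\cdot\bar p=pm$ makes $M$ a faithful unital right $Q$-module, and $mp=m\cdot\bar p^{\,*}$. Define
$$h:M\times M\to P,\qquad h(m,n)=nm.$$

\begin{pro}\label{pr_h}
For all $m,n\in M$, $p\in P$ and $z\in Z$,
\begin{gather}
h(m,n\cdot\bar p)=h(m,n)p,\qquad h(m\cdot\bar p^{\,*},n)=p\,h(m,n),\label{H1}\\
h(m\cdot z,n)=h(m,n\cdot z),\label{H2}\\
[h(m,m),p]=0,\label{H3}\\
m\cdot\overline{h(m,n)}=n\cdot\overline{h(m,m)}.\label{H4}
\end{gather}
\end{pro}
\begin{dem}
Apply Lemma \ref{l_move} with $R=P$, and choose $p'\in P$ with image $\bar p^{\,*}$. By \eqref{move},
$$(nm)p=(np')m=(pn)m,\qquad p(nm)=n(p'm)=n(mp).$$
This is \eqref{H1}. If $\bar r=z$, then $(n,r,m)=0$ by Lemma \ref{l_move}(i), and $nr=rn$. This gives \eqref{H2}. Next, $m^2p=m(mp)=p\,m^2$, which is \eqref{H3}. In particular $\overline{h(m,m)}\in Z$, and now \eqref{H4} is the identity $(nm)m=n\,m^2$.
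\end{dem}

The next lemma justifies calling $h$ hermitian.

\begin{lemma}\label{l_herm}
Let $p\mapsto\bar p$ be a homomorphism of an algebra $P$ onto a quaternion algebra $Q$ over $Z$. Let $M$ be a right $Q$-module, and let $h:M\times M\to P$ be a bilinear map satisfying \eqref{H1} and \eqref{H3}. Then $\overline{h(m,m)}\in Z$ and $\overline{h(n,m)}=\overline{h(m,n)}^{\,*}$.
\end{lemma}
\begin{dem}
The first assertion is clear from \eqref{H3}. Put $x=\overline{h(m,n)}$ and $y=\overline{h(n,m)}-x^*$. Linearizing the first assertion, we get for every $q\in Q$
$$\overline{h(m,n\cdot q)}+\overline{h(n\cdot q,m)}=t(xq)+q^*y\in Z.$$
So $Qy\subseteq Z$, and $[q,q']y=[qy,q']=0$ for all $q,q'\in Q$. A quaternion algebra is purely noncommutative, hence $y=0$.
\end{dem}

\section{The Main Theorem}

A {\em Cayley--Dickson datum} $(P,Q,M,h)$ consists of
\begin{itemize}
\item an alternative algebra $P$;
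\item a homomorphism $p\mapsto\bar p$ of $P$ onto an algebra $Q$ that is a quaternion algebra over its center $Z$;
\item a unital right $Q$-module $M$;
\item a $\Phi$-bilinear map $h:M\times M\to P$ satisfying \eqref{H1}--\eqref{H4}.
\end{itemize}
Let $\algA(P,Q,M,h)$ be the $\Phi$-module $P\oplus M$ with the product
\begin{equation}\label{product}
(p+m)(q+n)=pq+h(n,m)+n\cdot\bar p+m\cdot\bar q^{\,*}.
\end{equation}

\begin{theo}\label{th_main}
Let $S$ be a purely noncommutative algebra with identity $e$.
\begin{itemize}
\item[\rm(i)] For every Cayley--Dickson datum, the algebra $\algA(P,Q,M,h)$ is alternative.
\item[\rm(ii)] Every alternative algebra $\algA$ containing $S$ has the form $\algA(P,Q,M,h)$, where $S\subseteq N(P)$, $\bar e=1$ and $M$ is faithful. The pair $S\subseteq\algA$ determines such a datum up to isomorphism. The ideal of $P$ generated by $S$ lies in $N(P)$.
\item[\rm(iii)] In {\rm(ii)}, $e$ is an identity of $\algA$ if and only if $P$ is an associative algebra with identity $e$.
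\end{itemize}
\end{theo}
\begin{dem}
(i) Let $p,q\in P$ and $m,n\in M$. In $Q$ we have $[x,y^*]=-[x,y]$, so \eqref{product} gives
$$(p,q,m)=-(p,m,q)=(m,p,q)=m\cdot[\bar p,\bar q].$$
Thus the associator is alternating on triples with one entry in $M$. By \eqref{H1},
\begin{align*}
(p,m,n)=(m,n,p)&=h(n,m\cdot\bar p)-h(n\cdot\bar p^{\,*},m)=[h(n,m),p],\\
(m,p,n)&=h(n,m\cdot\bar p^{\,*})-h(n\cdot\bar p,m).
\end{align*}
The sum of the two lines is $h(n,m\cdot t(\bar p))-h(n\cdot t(\bar p),m)$, which is zero by \eqref{H2}. The first line vanishes for $n=m$, by \eqref{H3}. So the associator is alternating on triples with two entries in $M$. Finally,
\begin{align*}
(m,m,n)&=n\cdot\overline{h(m,m)}-m\cdot\overline{h(n,m)}^{\,*},\\
(n,m,m)&=m\cdot\overline{h(m,n)}-n\cdot\overline{h(m,m)}^{\,*}.
\end{align*}
Both vanish by Lemma \ref{l_herm} and \eqref{H4}. Since $P$ is alternative, so is $P\oplus M$.

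(ii) The existence of the datum and the assertion on the ideal are Corollary \ref{co_grad} and Proposition \ref{pr_h}. For any datum as in (ii), $P$ is an associative $S$-bimodule and $M$ is a unital reversing one. So $P=\algA_\ass$ and $M=\algA_\cay$ by Lemma \ref{l_pnc}(iii). By faithfulness $Q=P/\Ann_PM$, and \eqref{product} determines the module structure and $h$.

(iii) If $e$ is an identity of $\algA$, then $S$ generates $P$ as an ideal, so $P=N(P)$. The converse is clear from \eqref{product}.
\end{dem}

We now specialize to Jacobson's problem. Let $\HH$ be a quaternion algebra over $\Phi$; for instance, $\Phi$ may be a field of any characteristic and $\HH$ a division algebra. Let $\algB$ be a unital associative algebra, and extend $*$ to $\algB\otimes\HH$ by $(b\otimes a)^*=b\otimes a^*$. Let $M$ be a unital right $\algB\otimes\HH$-module with $M\cdot[\algB,\algB]=0$. Let $h:M\times M\to\algB\otimes\HH$ be a $\Phi$-bilinear map such that, for $b\in\algB$ and $a,c\in\HH$,
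\begin{equation}\label{J}
\begin{gathered}
h(m\cdot b,n)=h(m,n\cdot b)=b\,h(m,n)=h(m,n)b,\\
h(m\cdot a,n\cdot c)=a^*h(m,n)c,\qquad h(m,m)\in\algB,\\
m\cdot h(m,n)=n\cdot h(m,m).
\end{gathered}
\end{equation}

\begin{theo}\label{th_jac}
The $\Phi$-module $(\algB\otimes\HH)\oplus M$ with the product
$$(X+m)(Y+n)=XY+h(n,m)+n\cdot X+m\cdot Y^*$$
is an alternative algebra with identity $1\otimes1$. Every alternative algebra containing $\HH$ with the same identity is obtained in this way. The algebra and the embedding of $\HH$ determine the triple $(\algB,M,h)$ up to isomorphism.
\end{theo}
\begin{dem}
Let $Z$ be the largest commutative quotient of $\algB$. Conditions \eqref{J} show that $(\algB\otimes\HH,\,Z\otimes\HH,\,M,\,h)$ is a Cayley--Dickson datum. This proves the first assertion.

Conversely, apply Theorem \ref{th_main} with $S=\HH$. Since $\HH$ is Azumaya, $P=\algB\otimes\HH$, where $\algB$ is the centralizer of $\HH$ in $P$, and every ideal of $P$ has the form $I\otimes\HH$ (see \cite{Kn}). So $Q=\algB'\otimes\HH$ for a quotient $\algB'$ of $\algB$, and the center $Z$ of $Q$ is the center of $\algB'$. As a $Z$-module, $\algB'$ is a direct summand of $Q=\algB'\otimes_Z(Z\otimes\HH)$. Hence it is finitely generated projective of rank one, and $\algB'=Z$. Thus $M\cdot[\algB,\algB]=0$, and the involution of $Q=Z\otimes\HH$ is induced by that of $\HH$. Now \eqref{J} follows from \eqref{H1}--\eqref{H4}. Uniqueness holds because $\algB\otimes\HH=\algA_\ass$ and $M=\algA_\cay$.
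\end{dem}

The class of subalgebras in the Main Theorem is the largest possible one.

\begin{pro}\label{pr_sharp}
For a unital associative algebra $S$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is purely noncommutative;
\item[\rm(b)] in every alternative algebra $\algA$ containing $S$ with the same identity, $\algA_\ass$ is an associative subalgebra.
\end{itemize}
\end{pro}
\begin{dem}
Theorem \ref{th_main} shows that (a) implies (b). If (a) fails, then $S$ maps onto a field $K$. For {\em any} unital alternative $K$-algebra $\algA'$, the algebra $\algA=S\times\algA'$ contains $S$ diagonally, with the same identity, and $\algA_\ass=\algA$. Take $\algA'$ nonassociative.
\end{dem}

It is well known that $M_n(F)$, $n\geq3$, forces associativity (see \cite[Section 1]{LS}). We can now list all algebras that do so.

\begin{coro}\label{co_ass}
Let $S$ be a unital associative algebra. All alternative algebras containing $S$ with the same identity are associative if and only if no simple quotient of $S$ has dimension $1$ or $4$ over its center.
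\end{coro}
\begin{dem}
Suppose that there is no such quotient. Then $S$ is purely noncommutative, and no nonzero quotient of $S$ is a quaternion algebra over its center. By Theorem \ref{th_bim}, $\algA_\cay=0$, so $\algA=\algA_\ass$ is associative. Conversely, a simple quotient of dimension 1 or 4 embeds, with the same identity, in an octonion algebra $\OO$ over its center. Then $S$ embeds diagonally in $S\times\OO$.
\end{dem}

\section{Examples}

\subsection{The split case}

Let $\HH=M_2(F)$. A right $M_2(\algB)$-module is a module of rows $V^2$. The algebras of \cite{LS} correspond to
$$h\bigl((z,t),(x,y)\bigr)=\begin{pmatrix}-\la x,t\ra&-\la y,t\ra\\ \la x,z\ra&\la y,z\ra\end{pmatrix},$$
where $\la\,,\ra$ is an alternating $\algB$-bilinear form on $V$ with central values. Here $h(m,m)=-\la x,y\ra$ for $m=(x,y)$, and the last identity in \eqref{J} becomes
$$\la x,z\ra t+\la z,t\ra x+\la t,x\ra z=0.$$

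\subsection{Quaternionic Pl\"ucker relations}

In \cite[Section 7]{LS} it is noted that the Pl\"ucker relations must be replaced by a more complicated system when $\HH$ is not split. This system can be read off from \eqref{J}. Take elements $m_i\in M$ and put $u_{ij}=h(m_i,m_j)$. Apply $h(m_l,\,\cdot\,)$ to the last identity in \eqref{J} and to its linearization at $m_i\cdot r$ and $m_j$, where $r\in\HH$. This gives
$$u_{li}u_{ik}=u_{lk}u_{ii},\qquad u_{li}\,r\,u_{jk}+u_{lj}\,r^*u_{ik}=u_{lk}(r^*u_{ij}+u_{ji}r).$$

\subsection{Algebras of octonions}

Let $Q$ be a quaternion algebra over $Z$, let $M$ be a right ideal of $Q$, and let $\alpha\in Z$. Then $h(m,n)=\alpha\,m^*n$ defines a datum with $P=Q$. For $M=Q$ we get the Cayley--Dickson double of $Q$ with parameter $\alpha$. The next statement extends the criterion in \cite[Proposition 6.1]{LS}.

\begin{pro}
Let $(P,Q,M,h)$ be a datum with $P$ unital and associative. If $\alpha=h(m,m)$ is invertible for some $m\in M$, then $P=Q$ and $\algA(P,Q,M,h)$ is an octonion algebra over $Z$.
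\end{pro}
\begin{dem}
By \eqref{H1}, $h(m,m\cdot\bar p)=\alpha p$. So both $p\mapsto\bar p$ and $q\mapsto m\cdot q$ are injective, and we may identify $P$ with $Q$. By \eqref{H4}, $n=m\cdot h(m,n)\alpha^{-1}$ for all $n\in M$. Thus $M\cong Q$ and $h(m\cdot q,m\cdot q')=\alpha\,q^*q'$. The algebra is the double of $Q$ with an invertible parameter.
\end{dem}

\subsection{An algebra without quaternion subalgebras}

Let $F$ be a field of characteristic not 2, and put
$$\Lambda=F[\lambda^{\pm1},(\lambda-1)^{-1}],\qquad S=\Lambda\la x^{\pm1},y^{\pm1}\ra/(xy-\lambda yx).$$
The commutator $[x,y]=(\lambda-1)yx$ is invertible, so $S$ is purely noncommutative. The quotient $Q=S/(\lambda+1)S$ is a quaternion algebra over $F[x^{\pm2},y^{\pm2}]$. Take $M=Q$ and $h=0$. The alternative algebra $\algA=\algA(S,Q,M,0)$ is not associative, since $(x,y,m)=m\cdot[\bar x,\bar y]$.

A quaternion $F$-subalgebra of $\algA$ would embed in the domain $S=\algA/M$, and would give two anticommuting units there. But the units of $S$ are monomials in $x^{\pm1},y^{\pm1}$ with coefficients in $\Lambda^\times$, and two monomials commute up to a power of $\lambda$. So Theorem \ref{th_main} describes algebras that lie outside the scope of Jacobson's problem.

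\subsection{The identity as a commutator}

Suppose that $[a,b]=1$ in a unital alternative algebra $\algA$. By Artin's theorem, $a$ and $b$ generate an associative subalgebra $S$, and it is purely noncommutative. By \eqref{rev}, $m=-m$ for $m\in\algA_\cay$. Since $\algA_\ass$ is associative, $2(\algA,\algA,\algA)=0$. In characteristic not 2 this recovers a result of Kleinfeld and Shestakov \cite{KS}.

\section{Open questions}

{\bf 1.} Our proofs use the identity element of $S$. Which parts of Theorems \ref{th_bim} and \ref{th_main} survive for an associative algebra without identity that coincides with its commutator ideal?

\medskip

{\bf 2.} Is there a common generalization of Theorem \ref{th_main} and the Kaplansky--Jacobson theorem, in which $S$ is any unital {\em alternative} algebra without nonzero commutative homomorphic images?

\end{document}
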